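# A Short Analysis of the Polyhedral Clinching Auction for Indivisible Goods

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the guarantees that Hirai and Sato established for the polyhedral clinching auction with indivisible goods. The auction runs in polynomial time, respects budgets, and is incentive compatible, individually rational, and Pareto optimal. Its liquid welfare is at least half of the optimum, and its social welfare is at least the optimal liquid welfare. The proof rests on one invariant: each buyer holds the least amount that she receives in any base of the polymatroid that the current demands still allow.

## 1 Introduction

Budgets change what an auction can achieve. Once payments are capped, no mechanism with incentive compatibility (IC) and individual rationality (IR) obtains a constant fraction of the optimal social welfare (SW) [3, 4]. Two weaker goals are therefore studied: Pareto optimality (PO), and approximation of the optimal liquid welfare (LW) [4, 13].

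For public budgets, Dobzinski et al. [3] attained PO by adapting Ausubel's clinching auction [1]. Goel et al. [8] extended this to divisible goods under polymatroid constraints, and Sato [11] added LW and SW guarantees. Hirai and Sato [9] then obtained all three guarantees for indivisible goods. Their mechanism is simple, but its analysis is long. In this paper, we give a short one.

#### Our Contributions

We prove the following theorem for the same mechanism and the same model as [9]. Here $p^{\rm f}(N)$ is the revenue, the superscript M refers to the outcome under truthful bidding, and ${\rm LW}^{\rm OPT}$ is the optimal LW.

**Main Theorem** (Hirai and Sato [9]). The polyhedral clinching auction for indivisible goods has the following properties.

- (a) It runs in time polynomial in the numbers of buyers and goods, and sells all goods.
- (b) It is budget-feasible and satisfies IC and IR.
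- (c) It satisfies PO.
- (d) ${\rm LW}^{\rm M}\ge p^{\rm f}(N)\ge {\rm LW}^{\rm OPT}-{\rm LW}^{\rm M}$. In particular, ${\rm LW}^{\rm M}\ge\frac12{\rm LW}^{\rm OPT}$.
- (e) ${\rm SW}^{\rm M}\ge{\rm LW}^{\rm OPT}$.

The only result used without proof is that submodular functions can be minimized in polynomial time. It is needed only for the running time.

#### Our Techniques

The proof in [9], the only earlier one we know, tracks the rank function of a remnant supply polytope. It derives a tight sets lemma from an unsaturation relation among buyers. For (d) and (e), it splits each buyer into two virtual buyers and constructs an LW-optimal allocation. Part (d) further requires a backward induction on future payments. We need none of these devices.

Instead, we track the *cap* $q=x+d$, the sum of the goods already bought and the remaining demand. We show that $x$ is the coordinatewise minimum of the bases below $q$ (Proposition 3.1). The efficiency guarantees then follow quickly.

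- The invariant expresses each demand as the minimum slack of a family of constraints. The active buyers therefore form an intersection of tight sets, which leads to PO.
- Any feasible allocation, truncated at $q$, extends to a base above $x$. So the unsold units are at least as numerous as the units this allocation can still lose as $q$ falls. This count gives (d).
- Part (e) follows from PO and IR alone.

Several ingredients come from earlier work. For multi-unit auctions, Proposition 3.1 is Ausubel's formula for cumulative clinching [1]. Goel et al. [8] picture the auction as the motion of $x$ and $x+d$, and Lemma 3.2 (iii) is a variant of their formula for the clinched amount. The invariance of $x+d$ under clinching is used in [9, Lemma 3.8], which builds on [11]. The weights and the buyer-by-buyer comparison in our proof of PO come from [9], following [7]. The chain of inequalities in (d) is Sato's [11], and Dobzinski and Paes Leme [4] bounded revenue by integrating over the price. Our proof of (b) is the usual one for clinching auctions.

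#### Other Related Works

Fiat et al. [6] proved PO for indivisible goods in matching markets by means of trading paths. Without budgets, Bikhchandani et al. [2] gave an ascending auction for matroid bases. It makes a sale as soon as one buyer's elements meet every remaining base, which is the idea behind our invariant. Peis and Rieken [10] simplified the analysis of that auction, also without budgets.

#### Organization of this paper

Section 2 fixes the model. Section 3 states the mechanism and proves the invariant, (a), and (b). Section 4 proves the tight sets lemma, and Section 5 proves (c)–(e). Section 6 contains closing remarks. Appendix A recovers the tight sets lemma in the form stated in [9].

#### Notation

For $y\in\mathbb R^N$ and $S\subseteq N$, put $y(S):=\sum_{i\in S}y_i$. Vectors are compared coordinatewise, $\chi_i$ is the $i$-th unit vector, and $\{i\}$ is abbreviated to $i$.

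## 2 The Model

A seller offers identical indivisible units to the buyers $N=\{1,\dots,n\}$. Buyer $i$ has a private valuation $v_i>0$ per unit and a public budget $B_i>0$, and she submits a bid $v'_i>0$. Supply is described by a monotone submodular function $f:2^N\to\mathbb Z_+$ with $f(\emptyset)=0$, through the polymatroid
$$P:=\{y\in\mathbb R^N_+\mid y(S)\le f(S)\ \ (S\subseteq N)\}.$$
As in [9], we assume $f(N\setminus i)=f(N)$ for all $i$. A *base* is a vector $b\in P$ with $b(N)=f(N)$. A set $S$ is *tight* for $y\in P$ if $y(S)=f(S)$.

An *allocation* is a pair $(x,p)$ of goods $x\in P\cap\mathbb Z^N$ and payments $p\in\mathbb R^N$. Buyer $i$ has utility $v_ix_i-p_i$ if $p_i\le B_i$, and $-\infty$ otherwise. The seller has utility $p(N)$. A mechanism is

- *budget-feasible* if it never charges a buyer more than her budget;
- *IC* if bidding $v_i$ maximizes the utility of buyer $i$, whatever the others bid;
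- *IR* if bidding $v_i$ always gives her nonnegative utility;
- *PO* if, under truthful bidding, no allocation is weakly better than its outcome for all buyers and the seller, and strictly better for one of them.

Put $L_i(k):=\min(v_ik,B_i)$. The welfare measures are
$${\rm SW}(x):=\sum_{i\in N}v_ix_i,\qquad {\rm LW}(x):=\sum_{i\in N}L_i(x_i),\qquad {\rm LW}^{\rm OPT}:=\max_{y\in P\cap\mathbb Z^N}{\rm LW}(y).$$

We use two classical properties of polymatroids.

**Fact 2.1** (Edmonds [5]).

- (i) The tight sets for $y\in P$ are closed under union and intersection.
- (ii) For $q\in\mathbb R^N_+$, every maximal vector $y$ of $\{z\in P\mid z\le q\}$ satisfies $y(N)=\min_{S\subseteq N}\{f(S)+q(N\setminus S)\}$.

*Proof.* (i) The tight sets are the zeros of the nonnegative submodular function $S\mapsto f(S)-y(S)$.

(ii) Every $S$ satisfies $y(N)\le f(S)+q(N\setminus S)$. Let $S$ be the union of all tight sets. It is tight by (i), and maximality gives $y_i=q_i$ for $i\notin S$. So equality holds for this $S$. ∎

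## 3 Polyhedral Clinching Auctions for Indivisible Goods

The mechanism of [9] maintains an allocation $(x,p)$, a demand vector $d$, and a price $c$. Buyer $i$ is *active* while $d_i>0$, and *drops* when $d_i$ becomes zero. If she takes $w$ more units, the purchases still open to the others form the set
$$P^i_{x,d}(w):=\{u|_{N\setminus i}\mid u\in\mathbb R^N,\ 0\le u\le d,\ x+u\in P,\ u_i=w\}.$$

**Algorithm 1** (The auction).

```
 1  x := 0, p := 0, c := 0, and d_i := f(i)+1 for all i
 2  while some buyer is active do
 3      raise c until some active j has v'_j = c or p_j + c·d_j = B_j
 4      while some active j has v'_j = c do
 5          choose such a j and set d_j := 0
 6          run Algorithm 2
 7      end while
 8      while some active j has p_j + c·d_j = B_j do
 9          choose such a j and set d_j := d_j − 1
10          run Algorithm 2
11      end while
12  end while
13  return (x^f, p^f) := (x, p)
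```

**Algorithm 2** (Clinching). For $i=1,\dots,n$ in turn, let $\delta_i$ be the largest $w\in\mathbb Z_+$ with $P^i_{x,d}(w)=P^i_{x,d}(0)$, and set
$$x_i:=x_i+\delta_i,\qquad p_i:=p_i+c\delta_i,\qquad d_i:=d_i-\delta_i.$$

The choices in lines 5 and 9 are left open in [9]. We make them by a fixed priority order on the buyers. This is used only for IC; all other statements hold for arbitrary choices.

A *step* is one demand update (line 5 or 9) together with the run of Algorithm 2 that follows it. A *state* is the triple $(x,p,d)$ at the start of the auction or at the end of a step. Define the *cap* by
$$q:=x+d.$$
Clinching leaves $q$ unchanged, and a demand update of $j$ lowers only $q_j$. Put
$$Q(q):=\{b\mid b\text{ is a base},\ b\le q\},\qquad m_i(q):=\min_{b\in Q(q)}b_i,\qquad h_q(S):=f(S)+q(N\setminus S)-f(N).$$
Our analysis rests on the following invariant.

**Proposition 3.1.** In every state, $x,d\in\mathbb Z^N_+$, the set $Q(q)$ is nonempty, and $x=m(q)$. Moreover,
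$$d_i=\min_{S\subseteq N\setminus i}h_q(S)\qquad(i\in N).\tag{1}$$

For the proof, we first study a fixed cap.

**Lemma 3.2.** Let $q\in\mathbb Z^N_+$ satisfy $Q(q)\ne\emptyset$, and write $m=m(q)$.

- (i) For each $z\in P$ with $z\le q$, there is $b\in Q(q)$ with $b\ge z$.
- (ii) $q_i-m_i=\min_{S\subseteq N\setminus i}h_q(S)$ for each $i$. In particular, $m$ is integral.
- (iii) Let $x\in\mathbb Z^N_+$ satisfy $x\le m$, and let $d=q-x$. Then the largest $w$ with $P^i_{x,d}(w)=P^i_{x,d}(0)$ is $m_i-x_i$.

*Proof.* (i) By Fact 2.1 (ii), all maximal vectors of $\{z\in P\mid z\le q\}$ have the same sum. One of them is a base, so all of them are.

(ii) By (i), and then by Fact 2.1 (ii) on the ground set $N\setminus i$,
$$f(N)-m_i=\max_{b\in Q(q)}b(N\setminus i)=\max_{z\in P,\ z\le q}z(N\setminus i)=\min_{S\subseteq N\setminus i}\{f(S)+q(N\setminus S)\}-q_i.$$

(iii) Since $P$ is downward closed, $P^i_{x,d}(w)\subseteq P^i_{x,d}(0)$. The reverse inclusion says that, for every $z\in P$ with $x\le z\le q$ and $z_i=x_i$, the vector $z+w\chi_i$ lies in $P$ and below $q$.

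This holds for $w=m_i-x_i$. Indeed, the base $b\ge z$ given by (i) has $b_i\ge m_i$, so $z+w\chi_i\le b$.

It fails for $w>m_i-x_i$. Take $b\in Q(q)$ with $b_i=m_i$, and note that $b\ge m\ge x$. Let $z$ be $b$ with its $i$-th coordinate lowered to $x_i$. Then the coordinates of $z+w\chi_i$ sum to more than $f(N)$. ∎

*Proof of Proposition 3.1.* Initially $q_j>f(j)$ for all $j$. By Fact 2.1 (ii) on $N\setminus i$ and the subadditivity of $f$, some $b\in P$ with $b\le q$ has $b_i=0$ and $b(N)=f(N\setminus i)=f(N)$. This holds for each $i$, so $Q(q)\neq\emptyset$ and $m(q)=0=x$.

Suppose that $x=m(q)$ before a step that updates $j$. Some $b\in Q(q)$ has $b_j=x_j$. The new cap of $j$ is an integer not less than $x_j$, so $b$ stays in $Q(q)$. Thus $Q(q)$ remains nonempty. It gains no new elements, so $x\le m(q)$ after the update. By Lemma 3.2 (ii) and (iii), Algorithm 2 now raises each $x_i$ in turn to the integer $m_i(q)\le q_i$.

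Finally, (1) follows from $d=q-m(q)$ and Lemma 3.2 (ii). ∎

We now prove parts (a) and (b) of the Main Theorem.

**Theorem 3.3.** Given a value oracle for $f$, the auction runs in time polynomial in $n$ and $f(N)$. Its output $x^{\rm f}$ is an integral base and equals the final cap.

*Proof.* Each pass through lines 3–11 contains a step, and each step lowers $q(N)$ by at least one. So there are at most $n(f(N)+1)$ steps. By (1), a step can be computed by minimizing $n$ submodular functions. Each minimization takes polynomially many oracle calls and arithmetic operations in $n$ [12]. For rational input the numbers stay short, since a step multiplies their common denominator by at most $f(N)+1$.

At the end $d=0$, so any $b\in Q(q)$ satisfies $x^{\rm f}\le b\le q=x^{\rm f}$. ∎

**Theorem 3.4.** The auction is budget-feasible and satisfies IC and IR.

*Proof.* Throughout the auction,
$$p_i+cd_i\le B_i,\qquad p_i\le cx_i,\qquad\text{and}\qquad c\le v'_i\ \text{ if $i$ is active}.\tag{2}$$
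Indeed, line 3 stops before any of these fails, and a demand update only lowers $d$. Clinching changes neither $p_i+cd_i$ nor $p_i-cx_i$. The first inequality gives budget feasibility. Only active buyers clinch, so the third gives IR.

For IC, fix the other bids and compare the runs in which $i$ bids $a$ and $a'$, where $a<a'$. Each step is selected by the smallest of the numbers $v'_j$ and $(B_j-p_j)/d_j$ over active $j$. Ties are resolved first in favor of line 5 and then by priority. Raising a number that is not selected does not alter the selection. Hence the runs agree until the run with bid $a$ chooses $i$ in line 5, and they agree to the end if it never does.

From then on, $i$ buys nothing with bid $a$. With bid $a'$, each further unit costs her between $a$ and $a'$. These units cannot raise her utility if $v_i=a$, and cannot lower it if $v_i=a'$. ∎

From now on, all bids are truthful.

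## 4 Tight Sets Lemma

Let $N=A_0\supseteq A_1\supseteq\dots\supseteq A_T=\emptyset$ be the sets of active buyers in the successive states. For each buyer $i$, define
$$\theta_i:=\min_{j\in A_s}v_j,\qquad\text{where $s$ is the last index with } i\in A_s.$$
Then $0<\theta_i\le v_i$.

**Theorem 4.1** (Tight sets lemma).

- (i) Every $A_s$ is tight for $x^{\rm f}$.
- (ii) $\sum_{i\in N}\theta_i(y_i-x^{\rm f}_i)\le0$ for every $y\in P$.
- (iii) Each buyer $i$ satisfies $\theta_i=v_i$ or $B_i-p^{\rm f}_i<\theta_i$.

*Proof.* (i) Let $q$ be the cap in state $s$. By Theorem 3.3, $x^{\rm f}$ is a base below $q$, so $h_q(S)\ge f(S)-x^{\rm f}(S)\ge0$ for all $S$. For each $i\notin A_s$, equation (1) gives a set $S_i\not\ni i$ with $h_q(S_i)=0$. This set is therefore tight. It also contains $A_s$, since (1) gives $d_j\le h_q(S_i)=0$ for every $j\notin S_i$. Thus $A_s$ is the intersection of the tight sets $N$ and $S_i$ $(i\notin A_s)$, and Fact 2.1 (i) applies.

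(ii) For $t\ge0$, the set $\{i\mid\theta_i>t\}$ is the first $A_s$ all of whose members have valuation above $t$. By (i), the sum of $y_i-x^{\rm f}_i$ over this set is nonpositive. Integrating over $t\geq 0$ proves the claim.

(iii) If $i$ is chosen in line 5, then at that moment $v_i=c$ is the least active valuation by (2). So $\theta_i=v_i$.

Otherwise $i$ is chosen in line 9 at least once, because $q_i$ falls from $f(i)+1$ to $x^{\rm f}_i\le f(i)$. Let $\bar c_i$ be the price at her last such update. Right after it, $p_i+\bar c_id_i=B_i-\bar c_i$. Her cap never changes again, so she goes on to buy all these $d_i$ units, at prices at least $\bar c_i$. Hence
$$B_i-p^{\rm f}_i\le\bar c_i.\tag{3}$$
Just before that update, $i$ was active and the loop in lines 4–7 had ended. By (2), every active buyer then had valuation above $\bar c_i$. The active sets only shrink, so $\bar c_i<\theta_i$. ∎

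## 5 Efficiency

It remains to prove parts (c)–(e) of the Main Theorem.

### 5.1 Pareto Optimality

**Theorem 5.1.** The auction satisfies PO.

*Proof.* Let $(y,r)$ be an allocation in which no buyer is worse off. Then $r_i\le B_i$ and $r_i-p^{\rm f}_i\le v_i(y_i-x^{\rm f}_i)$ for all $i$, and the latter inequality is strict if $i$ is better off. We claim that
$$r_i-p^{\rm f}_i\le\theta_i(y_i-x^{\rm f}_i),\tag{4}$$
again strictly if $i$ is better off.

If $y_i\le x^{\rm f}_i$ or $\theta_i=v_i$, the claim follows from $v_i(y_i-x^{\rm f}_i)\le\theta_i(y_i-x^{\rm f}_i)$. Otherwise $y_i-x^{\rm f}_i\ge1$ by integrality, and Theorem 4.1 (iii) gives
$$r_i-p^{\rm f}_i\le B_i-p^{\rm f}_i<\theta_i\le\theta_i(y_i-x^{\rm f}_i).$$

Summing (4) and using Theorem 4.1 (ii), we get $r(N)\le p^{\rm f}(N)$, strictly if some buyer is better off. So the seller cannot gain, and loses whenever a buyer gains. ∎

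### 5.2 Liquid Welfare and Social Welfare

**Theorem 5.2.** ${\rm LW}^{\rm M}\ge p^{\rm f}(N)\ge{\rm LW}^{\rm OPT}-{\rm LW}^{\rm M}$.

**Theorem 5.3.** ${\rm SW}^{\rm M}\ge{\rm LW}^{\rm OPT}$.

Fix any $y\in P\cap\mathbb Z^N$ with ${\rm LW}(y)={\rm LW}^{\rm OPT}$. A *missed unit* is a pair $(i,k)$ of a buyer and an integer with $x^{\rm f}_i<k\le y_i$. The cap $q_i$ falls from $f(i)+1>y_i$ to $x^{\rm f}_i$, so there is a first step after which $q_i<k$. Let $\pi(i,k)$ be the price in that step. Theorem 5.2 follows from two properties of these prices.

**Lemma 5.4.**

- (i) Every missed unit satisfies $L_i(k)-L_i(k-1)\le\pi(i,k)$.
- (ii) For each $t\ge0$, the number of missed units with $\pi(i,k)>t$ is at most the number of units sold at prices above $t$.

*Proof.* (i) Let $c=\pi(i,k)$. If the update is in line 5, then $c=v_i\ge L_i(k)-L_i(k-1)$. If it is in line 9, then $q_i=k$ just before it, and (2) gives $B_i=p_i+cd_i\le ck$. Since $L_i$ is concave and $L_i(0)=0$,
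$$L_i(k)-L_i(k-1)\le L_i(k)/k\le B_i/k\le c.$$

(ii) Consider the state reached after all steps with price at most $t$. Apply Lemma 3.2 (i) to the coordinatewise minimum of $y$ and $q$. This gives $b\in Q(q)$ with $b_i\ge\min(y_i,q_i)$ for all $i$. By Proposition 3.1, also $b\ge x$. A missed unit with $\pi(i,k)>t$ has $k\le q_i$, and hence
$$x_i\le x^{\rm f}_i<k\le\min(y_i,q_i)\le b_i.$$
There are thus at most $\sum_i(b_i-x_i)=f(N)-x(N)$ such units. By Theorem 3.3, exactly this many units are sold in the remaining steps. ∎

*Proof of Theorem 5.2.* IR and budget feasibility give $p^{\rm f}_i\le L_i(x^{\rm f}_i)$, which proves the first inequality. For the second, we sum over all missed units:
$${\rm LW}^{\rm OPT}-{\rm LW}^{\rm M}\le\sum_{(i,k)}\bigl(L_i(k)-L_i(k-1)\bigr)\le\sum_{(i,k)}\pi(i,k)\le p^{\rm f}(N).$$
These inequalities follow, in order, from the monotonicity of $L_i$, from Lemma 5.4 (i), and from Lemma 5.4 (ii) integrated over $t\ge0$. ∎

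*Proof of Theorem 5.3.* Let $u_i:=v_ix^{\rm f}_i-p^{\rm f}_i$, which is nonnegative by IR. Consider the allocation $(y,r)$ with $r_i:=L_i(y_i)-u_i$. (Both the model and the proof of Theorem 5.1 allow negative payments.) Since $r_i\le B_i$ and $v_iy_i-r_i\ge u_i$, no buyer is worse off. PO then forces $r(N)\le p^{\rm f}(N)$, that is,
$${\rm LW}^{\rm OPT}\le u(N)+p^{\rm f}(N)={\rm SW}^{\rm M}.\qquad ∎$$

This completes the proof of the Main Theorem.

## 6 Concluding Remarks

The two halves of the identity $x=m(q)$ play different roles. The inequality $x\le m(q)$ says that clinching excludes no base below the cap, and it drives the count in Lemma 5.4. The inequality $x\ge m(q)$ says that everything that can be clinched has been clinched. It keeps $Q(q)$ nonempty and makes the active sets tight.

Our proof of Theorem 5.2 does not use the tight sets lemma. Our proof of Theorem 5.3 applies to every mechanism with IR and PO in this model. It is natural to ask whether the same approach also shortens the analysis for concave budget constraints [7] and for two-sided markets [11].

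## References

1. L. M. Ausubel. An efficient ascending-bid auction for multiple objects. *American Economic Review* 94(5):1452–1475, 2004.
2. S. Bikhchandani, S. de Vries, J. Schummer, and R. V. Vohra. An ascending Vickrey auction for selling bases of a matroid. *Operations Research* 59(2):400–413, 2011.
3. S. Dobzinski, R. Lavi, and N. Nisan. Multi-unit auctions with budget limits. *Games and Economic Behavior* 74(2):486–503, 2012.
4. S. Dobzinski and R. Paes Leme. Efficiency guarantees in auctions with budgets. *ICALP*, 2014. arXiv:1304.7048.
5. J. Edmonds. Submodular functions, matroids, and certain polyhedra. In *Combinatorial Structures and Their Applications*, 69–87, 1970.
6. A. Fiat, S. Leonardi, J. Saia, and P. Sankowski. Single valued combinatorial auctions with budgets. *EC*, 2011.
7. G. Goel, V. Mirrokni, and R. Paes Leme. Clinching auctions beyond hard budget constraints. *EC*, 2014. arXiv:1404.5000.
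8. G. Goel, V. Mirrokni, and R. Paes Leme. Polyhedral clinching auctions and the AdWords polytope. *Journal of the ACM* 62(3), 2015. arXiv:1201.0404.
9. H. Hirai and R. Sato. Polyhedral clinching auctions for indivisible goods. *ACM Transactions on Economics and Computation*, 2025, doi:10.1145/3708506. Numbering follows arXiv:2303.00231.
10. B. Peis and N. Rieken. A simplified analysis of the ascending auction to sell a matroid base. arXiv:2404.12121.
11. R. Sato. Polyhedral clinching auctions with a single sample. arXiv:2302.03458.
12. A. Schrijver. A combinatorial algorithm minimizing submodular functions in strongly polynomial time. *Journal of Combinatorial Theory, Series B* 80(2):346–355, 2000.
13. V. Syrgkanis and É. Tardos. Composable and efficient mechanisms. *STOC*, 2013.

## Appendix A: Relation to the Original Tight Sets Lemma

Hirai and Sato state their tight sets lemma in terms of dropping prices, a notion from [7]. The Main Theorem does not need that form, but it also follows from (1) and (3).

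Let $c^{\rm f}_i$ be the price at which $i$ drops. Let $i_1,\dots,i_\tau$ be the buyers who drop in line 5 or 9, listed from last to first. Let $X_k$ be the active set just before $i_k$ drops, and put $X_0:=\emptyset$.

**Theorem A.1** ([9, Theorem 4.2]). We have $X_\tau=N$, and for $k=1,\dots,\tau$:

- (i) $X_k$ is tight for $x^{\rm f}$.
- (ii) $c^{\rm f}_i=c^{\rm f}_{i_k}$ for all $i\in X_k\setminus X_{k-1}$.
- (iii) $B_i-p^{\rm f}_i\le c^{\rm f}_i$ for all $i\in X_k\setminus(X_{k-1}\cup i_k)$.
- (iv) If equality holds in (iii) for some $i$, then $i_k$ drops in line 9. If $i_k$ drops in line 9, then $B_{i_k}-p^{\rm f}_{i_k}=c^{\rm f}_{i_k}<v_j$ for all $j\in X_k$.

*Proof.* Part (i) is Theorem 4.1 (i).

Suppose that $i$ drops in a step that updates $j$. By (1), some $S\not\ni i$ has $h_q(S)=0$ after the step, whereas $h_q(S)>0$ before it. Only $q_j$ has changed, so $j\notin S$. Then (1) gives $d_j=0$ after the step. By Lemma 3.2 (ii), $m_j(q)$ does not depend on $q_j$, so $j$ clinches nothing in this step. She therefore drops in the update itself. It follows that $X_\tau=N$, and that $X_k\setminus X_{k-1}$ consists of the buyers who drop in the same step as $i_k$. This proves (ii).

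A buyer $i$ as in (iii) is never chosen in line 5, so (3) gives $B_i-p^{\rm f}_i\le\bar c_i\le c^{\rm f}_i$.

If equality holds, line 9 was executed at price $c^{\rm f}_{i_k}$ before $i_k$ dropped. From then on all active valuations exceed this price, so $i_k$ drops in line 9. Finally, suppose that $i_k$ drops in line 9. Just before, $d_{i_k}=1$, $p_{i_k}+c=B_{i_k}$, and all active valuations exceed $c$. This proves (iv). ∎
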